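# The Harvey–Lawson Dirichlet theorem by elementary calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson proved that the Dirichlet problem for an arbitrary Dirichlet set has a unique continuous solution on suitably convex domains. The known proofs rest on Alexandrov's theorem and on the lemma of Jensen or Słodkowski. We give a short, self-contained proof of the full theorem that uses neither, and uses no measure or integration. The new step maximizes a determinant over the upper Hessians of a function $f(x)+g(y)$. A Gaussian perturbation shows that the maximizer is block diagonal.

## 1. Introduction

### The theorem

We use the definitions of [HL1]. Symmetric matrices are ordered as quadratic forms, and $A<B$ means that $B-A$ is positive definite. We write $A[h]=\frac12\langle Ah,h\rangle$. Upper semicontinuous (usc) functions take values in $[-\infty,\infty)$.

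A *Dirichlet set* is a nonempty proper closed set $F$ of real symmetric $n\times n$ matrices such that $A\in F$ and $B\ge A$ imply $B\in F$. Its *dual* and its *ray set* are
$$\widetilde F=\{B:-B\notin\operatorname{Int}F\},\qquad \overrightarrow F=\text{closure of }\{A: tA\in F\text{ for all large }t\}.$$
(In [HL1] the rays may start at any vertex. The closure is the same, and we use the vertex $0$.)

A usc function $w$ on an open set $X$ is *subaffine* if $w\le a$ on $\partial E$ implies $w\le a$ on $E$, for every compact $E\subset X$ and every affine function $a$. A usc function $u$ is *of type $F$* if $u+v$ is locally subaffine for every $v\in C^2(X)$ with $D^2v\in\widetilde F$ everywhere. It is *$F$-Dirichlet* if $u$ is of type $F$ and $-u$ is of type $\widetilde F$.

Suppose that near $x\in\partial\Omega$ we have $\Omega=\{\rho<0\}$ with $\nabla\rho\ne0$. The boundary is *strictly $\overrightarrow F$-convex* at $x$ if the form $D^2\rho(x)$ agrees on $T_x\partial\Omega$ with an element of $\operatorname{Int}\overrightarrow F$.

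**Theorem 1** (Harvey–Lawson [HL1, Theorem 6.2]). *Let $F$ be a Dirichlet set. Let $\Omega\subset\mathbb R^n$ be a bounded domain whose boundary is smooth, strictly $\overrightarrow F$-convex and strictly $\overrightarrow{\widetilde F}$-convex. For every $\varphi\in C(\partial\Omega)$ there is a unique $u\in C(\overline\Omega)$ that is $F$-Dirichlet on $\Omega$ and equals $\varphi$ on $\partial\Omega$.*

Our proof needs only a $C^2$ boundary.

### Earlier proofs

The difficulty lies in the comparison principle. Three routes to it are known.

1. The original proof [HL1] combines sup-convolution with Alexandrov's theorem on almost everywhere second differentiability [A] and Słodkowski's largest eigenvalue theorem [S].
2. One can apply the Crandall–Ishii theorem on sums [CIL, Theorem 3.2], as in [HL2, Appendix C]. That theorem is proved from Alexandrov's theorem and Jensen's lemma [J], which says that certain contact sets have positive measure.
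3. The most streamlined treatment I know goes through the almost everywhere theorem and the addition theorem of [HL3]; see also [CHLP, PR]. These rest on Alexandrov's theorem and the Jensen–Słodkowski lemma. The lemmas of Jensen and Słodkowski are equivalent [HL4].

Routes 2 and 3 are short once these two measure-theoretic results are granted. Payne and Redaelli [PR] call them the "hard analysis part" of the theory, and devote a chapter and two appendices to them. In [HL4], Alexandrov's theorem is in turn deduced from Rademacher's theorem and a Lipschitz version of Sard's theorem.

For existence, [HL1] uses Perron's method, a global strictly $\overrightarrow F$-plurisubharmonic defining function, and Walsh's continuity argument. The standard alternative to Walsh's argument is Ishii's method [I], [CIL, §4], which compares the two semicontinuous regularizations of the Perron envelope.

### What is new

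The new ingredient is the proof of Lemma 2. It takes about a page and replaces both Alexandrov's theorem and the Jensen–Słodkowski lemma. It uses only compactness, Taylor's formula and the derivative of the determinant, and it never produces a point of second differentiability. I know of no earlier proof of Theorem 1 that avoids almost everywhere differentiation.

The existence proof is also arranged economically. We take two envelopes of *continuous* subsolutions, one for $F$ and one for $\widetilde F$, and show that their sum is zero. This needs no global defining function, no regularization of envelopes, no limit theorem for subsolutions and no separate continuity argument.

The other tools are classical. Sup-convolution and doubling of variables come from viscosity theory [LL, J, CIL]. The Gaussian is Hopf's barrier [H]. Using two envelopes goes back to Perron, and the bump argument is Ishii's [I]. The boundary barrier is a local form of the one in [HL1]. No result from the references is used in the proof of Theorem 1.

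## 2. Preliminaries

For a Dirichlet set $F$,
$$A\in F,\quad B>A\quad\Longrightarrow\quad B\in\operatorname{Int}F. \tag{1}$$
Hence $F$ is the closure of $\operatorname{Int}F$. Also $\operatorname{Int}F+P\subset\operatorname{Int}F$ for $P\ge0$, since the left side is an open subset of $F$. It follows that $\widetilde F$ is a Dirichlet set with interior $\{B:-B\notin F\}$, so its dual is $F$.

Call $A$ an *upper Hessian* of $u$ at $x$ if $u(x)$ is finite and, for some vector $p$,
$$u(x+h)\le u(x)+p\cdot h+A[h]\qquad\text{for all small }h.$$
Call a usc function an *$F$-subsolution* if all its upper Hessians lie in $F$. Corollary 4 will show that this is the same as being of type $F$. We use three simple facts. The first two follow from Taylor's formula.

**(a)** If $\psi$ is $C^2$ and $u-\psi$ has a finite local maximum at $x$, then $D^2\psi(x)+\varepsilon I$ is an upper Hessian of $u$ at $x$ for every $\varepsilon>0$.

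**(b)** If $\psi$ is $C^2$, its upper Hessians at $x$ are $\ge D^2\psi(x)$. So $\psi$ is an $F$-subsolution if $D^2\psi\in F$ everywhere.

**(c)** The maximum of two $F$-subsolutions is an $F$-subsolution. Indeed, an upper Hessian of the maximum at $x$ is an upper Hessian of whichever function attains the maximum at $x$.

## 3. The splitting lemma

**Lemma 2.** *Let $f,g:\mathbb R^n\to\mathbb R$ be continuous and put $W(x,y)=f(x)+g(y)$. Let $\mathcal H$ be the set of all upper Hessians of $W$ at points of an open set $O\subset\mathbb R^{2n}$. Suppose that, for some constant $k$, every $H\in\mathcal H$ satisfies $H\ge-kI$. Let $K$ be a symmetric matrix. If $\mathcal H$ contains a matrix $H<K$, then it contains a block diagonal matrix $\operatorname{diag}(A,B)<K$.*

**Proof.** For $H=\begin{pmatrix}A&C\\C^T&B\end{pmatrix}$ write $H^\circ=\operatorname{diag}(A,B)$.

*Step 1: removing the off-diagonal blocks.* Let $H$ be an upper Hessian of $W$ at $z\in O$, with vector $p$. Given a small $h=(h',h'')$, apply the defining inequality to $(h',0)$ and to $(0,h'')$, and add. Since $W=f(x)+g(y)$, the result is the defining inequality for $h$ with $H^\circ$ in place of $H$. Thus $H^\circ\in\mathcal H$, and
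$$W(z+h)-W(z)-p\cdot h\le\min\{H[h],\,H^\circ[h]\}\qquad\text{for all small }h. \tag{2}$$

*Step 2: an extremal matrix.* The set $\{H\in\overline{\mathcal H}:H\le K\}$ is compact. Let $M$ maximize $\det(K-H)$ on it. The maximum is positive by hypothesis, so $P:=K-M>0$. Choose $H_j\in\mathcal H$ with $H_j\to M$.

If $M=M^\circ$, then $H_j^\circ\to M<K$, and $H_j^\circ$ is the required matrix for large $j$. So suppose $M\ne M^\circ$. We will contradict the maximality of $M$.

The form $(M-M^\circ)[h]$ is nonzero and odd in $h'$, so it is positive on some closed ball. Dilating this ball, we find $e\in\mathbb R^{2n}$ such that
$$(M-M^\circ)[h]>1\qquad\text{whenever }|h-e|\le1. \tag{3}$$
In particular $|e|>1$. After discarding finitely many $j$, we may assume that (3) also holds with $H_j$ in place of $M$.

*Step 3: a perturbation that increases the determinant.* Put
$$S=\{h:1\le|h-e|\le|e|\},\qquad b(h)=\exp\left(-\tfrac\alpha2|h-e|^2\right).$$
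Fix $\alpha>0$ so large that, on $S$,
$$\operatorname{tr}\big(P^{-1}D^2b(h)\big)=\alpha\, b(h)\Big(\alpha\big\langle P^{-1}(h-e),h-e\big\rangle-\operatorname{tr}P^{-1}\Big)>0.$$
This trace is the derivative of $\log\det(P+tD^2b(h))$ at $t=0$. Since $S$ is compact, we can fix $t\in(0,1)$ such that
$$P+tD^2b(h)>0\quad\text{and}\quad\det\big(P+tD^2b(h)\big)>\det P\qquad\text{for all }h\in S. \tag{4}$$
Note that $S$, $b$ and $t$ do not depend on $j$.

*Step 4: the perturbed matrix lies in $\overline{\mathcal H}$.* Fix $j$, and let $z,p$ be as in (2) for $H=H_j$. Let $\mathbb B$ be the closed ball $|h-e|\le|e|+1$. Choose $r>0$ so small that $z+r\mathbb B\subset O$ and (2) holds on $r\mathbb B$. For $h\in\mathbb B$ put
$$w(h)=\frac{W(z+rh)-W(z)-r\,p\cdot h}{r^2}-H_j[h].$$
Then $w(0)=0$. By (2) we have $w\le0$ on $\mathbb B$, and by (2) and (3) we have $w\le-1$ where $|h-e|\le1$. Therefore $w+tb$

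- equals $tb(0)>0$ at $h=0$;
- is at most $-1+t<0$ where $|h-e|\le1$;
- is at most $tb(h)<tb(0)$ where $|h-e|>|e|$.

So its maximum over $\mathbb B$ is attained at a point $h_j\in S$, which is interior to $\mathbb B$. In the variable $\zeta=z+rh$, this says that $W-\psi$ has a local maximum at $z+rh_j\in O$, where
$$\psi(\zeta)=p\cdot(\zeta-z)+H_j[\zeta-z]-t\,r^2\,b\big((\zeta-z)/r\big).$$
By (a), the matrix $D^2\psi(z+rh_j)=H_j-tD^2b(h_j)$ lies in $\overline{\mathcal H}$.

Now pass to a subsequence with $h_j\to h_*\in S$. Then $M_*:=M-tD^2b(h_*)$ lies in $\overline{\mathcal H}$. By (4), $M_*<K$ and $\det(K-M_*)>\det(K-M)$. This contradicts the choice of $M$. ∎

## 4. Comparison and uniqueness

**Theorem 3.** *Let $F$ be a Dirichlet set. Let $X\subset E\subset\mathbb R^n$, with $X$ open in $\mathbb R^n$ and $E$ compact. Let $u,v$ be usc on $E$, with $u$ an $F$-subsolution and $v$ an $\widetilde F$-subsolution on $X$. If $u+v\le0$ on $E\setminus X$, then $u+v\le0$ on $E$.*

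**Proof.** Suppose that $u(x_0)+v(x_0)>c>0$. The set of pairs $(\xi,\eta)\in(E\times E)\setminus(X\times X)$ with $u(\xi)+v(\eta)\ge c$ is compact and misses the diagonal. So there is $\delta>0$ such that
$$u(\xi)+v(\eta)\ge c,\quad|\xi-\eta|<3\delta\quad\Longrightarrow\quad\xi,\eta\in X. \tag{5}$$
Fix $k>0$ with $\frac k2\delta^2\ge\max u+\max v$. For $x,y\in\mathbb R^n$ define
$$f(x)=\max_{\xi\in E}\Big(u(\xi)-\tfrac k2|x-\xi|^2\Big),\qquad g(y)=\max_{\eta\in E}\Big(v(\eta)-\tfrac k2|y-\eta|^2\Big).$$
These functions are finite, and they are locally Lipschitz because $E$ is bounded. Put $W(x,y)=f(x)+g(y)$, and let $K$ be the symmetric matrix with $K[(x,y)]=\frac k2|x-y|^2$. Set
$$\Phi(z)=W(z)-K[z],\qquad O=\{z\in\mathbb R^{2n}:\Phi(z)>c\}.$$
The set $O$ is open and contains $(x_0,x_0)$.

Let $(x,y)\in O$, and let $\xi,\eta$ attain the maxima defining $f(x),g(y)$. Then
$$u(\xi)+v(\eta)>c+\tfrac k2\big(|\xi-x|^2+|x-y|^2+|y-\eta|^2\big).$$
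Each of the three distances is therefore less than $\delta$. Hence $O$ is bounded, and $\xi,\eta\in X$ by (5).

We check the two hypotheses of Lemma 2. First, using the maximizer for $f(x)$ as a competitor for $f(x\pm h)$ gives
$$f(x+h)+f(x-h)-2f(x)\ge-k|h|^2.$$
The same holds for $g$, and hence for $W$. So every upper Hessian of $W$ is $\ge-kI$.

Second, $\Phi=c$ on $\partial O$ and $\Phi(x_0,x_0)>c$. So for small $\varepsilon>0$, the maximum of $\Phi(z)+\varepsilon|z|^2$ over $\overline O$ is attained in $O$. By (a), $K-\varepsilon I$ is an upper Hessian of $W$ there.

Lemma 2 now gives an upper Hessian $\operatorname{diag}(A,B)<K$ of $W$ at some $(x,y)\in O$. Since the form $K$ vanishes on vectors $(h,h)$, we have $A+B<0$.

Let $\xi,\eta\in X$ be maximizers for $f(x),g(y)$. Using $\xi+h$ as a competitor for $f(x+h)$ gives
$$u(\xi+h)-u(\xi)\le f(x+h)-f(x)\qquad\text{for small }h.$$
As $A$ is an upper Hessian of $f$ at $x$, it is an upper Hessian of $u$ at $\xi$. Thus $A\in F$, and likewise $B\in\widetilde F$. But $-B>A$, so $-B\in\operatorname{Int}F$ by (1). This contradicts $B\in\widetilde F$. ∎

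**Corollary 4.** *A usc function $u$ on an open set is of type $F$ if and only if it is an $F$-subsolution.*

**Proof.** Let $u$ be an $F$-subsolution and $v$ an $\widetilde F$-subsolution. For affine $a$, the function $v-a$ is again an $\widetilde F$-subsolution. Theorem 3, applied to $u$ and $v-a$ with $X=\operatorname{Int}E$, shows that $u+v$ is subaffine. By (b), $u$ is of type $F$.

Conversely, suppose that $A\notin F$ is an upper Hessian of $u$ at $x$, with vector $p$. Choose $\varepsilon>0$ with $A+2\varepsilon I\notin F$, and put
$$v(x+h)=-u(x)-p\cdot h-A[h]-\varepsilon|h|^2.$$
Then $D^2v\in\widetilde F$. Moreover $(u+v)(x)=0$, while $(u+v)(x+h)\le-\varepsilon|h|^2$ for small $h$. So $u+v$ is not subaffine on any neighbourhood of $x$, and $u$ is not of type $F$. ∎

This argument also proves the Subaffine Theorem [HL1, Theorem 6.5].

**Uniqueness in Theorem 1.** Let $u_1,u_2$ be two solutions. By Corollary 4, Theorem 3 applies to $u_1$ and $-u_2$, with $X=\Omega$ and $E=\overline\Omega$. It gives $u_1\le u_2$. By symmetry $u_1=u_2$. ∎

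## 5. Existence

Let $\mathcal U$ be the set of $w\in C(\overline\Omega)$ that are $F$-subsolutions on $\Omega$ and satisfy $w\le\varphi$ on $\partial\Omega$. Define $\mathcal V$ in the same way, with $(\widetilde F,-\varphi)$ in place of $(F,\varphi)$. On $\overline\Omega$ put
$$U=\sup_{w\in\mathcal U}w,\qquad V=\sup_{w\in\mathcal V}w.$$
The family $\mathcal U$ contains $x\mapsto A[x]-N$ for $A\in F$ and $N$ large. Likewise $\mathcal V$ is nonempty. Theorem 3, applied to each pair of members, gives
$$U+V\le0. \tag{6}$$
So $U$ and $V$ are finite. As suprema of continuous functions, they are lower semicontinuous.

**Lemma 5 (gluing).** *Let $\mathbb B$ be an open ball, and let $q$ be $C^2$ near $\overline{\mathbb B}$ with $D^2q\in F$ on $\mathbb B$. Suppose that $q\le\varphi$ on $\mathbb B\cap\partial\Omega$ and $q<U$ on $\partial\mathbb B\cap\overline\Omega$. Then $q\le U$ on $\mathbb B\cap\overline\Omega$.*

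**Proof.** The relatively open sets $\{w>q\}$, $w\in\mathcal U$, cover the compact set $\partial\mathbb B\cap\overline\Omega$. Taking a finite subcover and using (c), we get a single $w\in\mathcal U$ with $w>q$ on this set. Replace $w$ by $\max(w,q)$ on $\mathbb B\cap\overline\Omega$. This changes nothing near $\partial\mathbb B$, so by (b) and (c) the new function belongs to $\mathcal U$. Hence it is at most $U$. ∎

**Lemma 6.** *$U=\varphi$ on $\partial\Omega$.*

**Proof.** Clearly $U\le\varphi$ there. Fix $\delta>0$ and a boundary point, which we take to be $0$. Let $\rho$ be a local defining function as in the convexity hypothesis, and put $\nu=\nabla\rho(0)$. Then $D^2\rho(0)$ agrees on $\nu^\perp$ with some $A_1\in\operatorname{Int}\overrightarrow F$. The open set $\{A:A<A_1\}$ meets $\overrightarrow F$. By the definition of $\overrightarrow F$, it therefore contains a matrix $A$ with $tA\in F$ for all large $t$.

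The form $Q=D^2\rho(0)-A$ is positive definite on $\nu^\perp$. Hence $Q+\tau\nu\nu^T>0$ for some $\tau>0$. Otherwise there would be unit vectors $h_j$ with $\langle Qh_j,h_j\rangle+j(\nu\cdot h_j)^2\le0$, and a limit point would be a unit vector $h\in\nu^\perp$ with $Q[h]\le0$.

For small $\varepsilon>0$, the function
$$\beta(x)=\frac{\exp(\tau\rho(x))-1}{\tau}-\varepsilon|x|^2$$
thus satisfies $D^2\beta(0)=D^2\rho(0)+\tau\nu\nu^T-2\varepsilon I>A$. Choose a small ball $\mathbb B$ centred at $0$ such that $D^2\beta>A$ on $\overline{\mathbb B}$ and $\varphi\ge\varphi(0)-\delta$ on $\mathbb B\cap\partial\Omega$. On $\overline{\mathbb B}\cap\overline\Omega$ we have $\rho\le0$, so $\beta\le-\varepsilon|x|^2$.

Let $q=\varphi(0)-\delta+t\beta$ with $t$ large. Then $D^2q>tA\in F$ on $\mathbb B$, and $q\le\varphi$ on $\mathbb B\cap\partial\Omega$. Also $q<U$ on $\partial\mathbb B\cap\overline\Omega$, because $U$ is bounded below. Lemma 5 gives $U(0)\ge q(0)=\varphi(0)-\delta$. Let $\delta\to0$. ∎

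**Lemma 7.** *$-U$ is an $\widetilde F$-subsolution on $\Omega$.*

**Proof.** Otherwise $-U$ has an upper Hessian $-A$ at some $x\in\Omega$, with $A\in\operatorname{Int}F$. So there are $p$ and $r>0$ such that the ball $\mathbb B$ of radius $r$ about $x$ has closure in $\Omega$, and
$$U(x+h)\ge U(x)+p\cdot h+A[h]\qquad\text{for }|h|\le r.$$
Choose $\varepsilon>0$ with $A-4\varepsilon I\in F$, and put
$$q(x+h)=U(x)+p\cdot h+A[h]+\varepsilon\big(r^2-2|h|^2\big).$$
Then $D^2q\in F$ and $q<U$ on $\partial\mathbb B$, but $q(x)>U(x)$. This contradicts Lemma 5. ∎

**Existence in Theorem 1.** The hypotheses are symmetric in $F$ and $\widetilde F$. So Lemmas 6 and 7 also show that $V=-\varphi$ on $\partial\Omega$ and that $-V$ is an $F$-subsolution on $\Omega$.

The functions $-V$ and $-U$ are usc on $\overline\Omega$, and their sum vanishes on $\partial\Omega$. Theorem 3 gives $-V-U\le0$. Together with (6), this yields $U=-V$.

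Thus $U$ is both lower and upper semicontinuous, so $U\in C(\overline\Omega)$. It equals $\varphi$ on $\partial\Omega$. Moreover $U=-V$ is an $F$-subsolution and $-U$ is an $\widetilde F$-subsolution. By Corollary 4, $U$ is $F$-Dirichlet. This completes the proof of Theorem 1. ∎
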